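\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{N-1}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\dev}{\operatorname{dev}}
\newcommand{\diam}{\operatorname{diam}}

\newtheorem{mthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Convergence to a ball for volume-preserving threshold dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we determine the long time behavior of the volume-preserving Merriman--Bence--Osher scheme. We first prove a contraction principle for moving planes: each step of the scheme shrinks the gap between the two limiting planes in any direction by an explicit factor. We then show that, in every dimension, for every time step and for every initial set of finite positive measure, the iterates converge smoothly to a single ball. We find the exact asymptotic rate, together with a global estimate whose exponential dependence on the time step is optimal.

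The argument uses no energy. It applies to general radially decreasing kernels, including the Newtonian one, and to arbitrary sequences of thresholds.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Threshold dynamics was introduced by Merriman, Bence and Osher \cite{MBO} to compute motion by mean curvature. One diffuses the characteristic function of a set, takes a superlevel set of the result, and repeats. Ruuth and Wetton \cite{RW} chose the level so as to keep the volume fixed. Their scheme is
\begin{equation}\label{MBO}
E_{j+1}=\{G_h*\chi_{E_j}>\tau_j\},\qquad |E_{j+1}|=|E_j|,
\end{equation}
where $G_h(x)=(4\pi h)^{-N/2}e^{-|x|^2/4h}$ and $h>0$ is the time step. It approximates the volume-preserving mean curvature flow, and its variants are used in data clustering \cite{KL} and in optimal control \cite{CMP,KMO,Th}. The limit $h\to0$ on bounded time intervals has been studied in depth. See \cite{BG,E} for the original scheme, \cite{CS} for kernels with heavy tails, \cite{EO} for the variational structure, and \cite{LS} for \eqref{MBO}.

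A basic question about any volume-preserving evolution is which shape it selects in the long run. For the continuous flow, convex sets converge to balls by the theorems of Gage \cite{G} and Huisken \cite{H}. Weak solutions from general data approach unions of equal balls in dimensions two and three \cite{JMPS,JN}. For the implicit minimizing movement scheme with a fixed time step, Morini, Ponsiglione and Spadaro \cite{MPS} proved convergence to a finite union of equal balls. For its fractional version, De Gennaro, Kubin and Kubin \cite{DKK} proved convergence to one ball when the step is small and either $N=2$, or $N\le7$ and the order is close to one.

For the explicit scheme \eqref{MBO}, the corresponding question has, to our knowledge, remained open. The stationary problem is well understood, since the nonlocal Alexandrov theorem of \cite{CFSW,CFMN} was extended to integrable kernels and measurable sets by Bucur and Fragal\`a \cite{BF}. This does not decide whether an orbit converges, or how fast.

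We answer the question by the method of moving planes \cite{A}. It is well known that reflection inequalities are \emph{preserved} by many geometric evolutions. This was exploited by Chow and Gulliver \cite{CG}, and for volume-preserving flows in \cite{FK,KK,KwL}. We show that under threshold dynamics they \emph{improve} by a definite amount at each step, whatever the regularity or the topology of the set.

Throughout, $N\ge2$. We consider kernels $K(x)=k(|x|)$ satisfying

\smallskip
\noindent $(K)$: $k\in C^1(0,\infty)$, $k(r)\to0$ as $r\to\infty$, $\int_0^1|k'(r)|r^{N-1}dr<\infty$, and
$$a(D):=\inf_{0<r\le D}\frac{-k'(r)}{r}>0\quad\text{for every }D>0.$$
We set
\begin{equation}\label{theta}
A=\sup_{r>0}\frac{-k'(r)}{r}\in(0,\infty],\qquad \theta(D)=\frac{a(D)}{A}\in[0,1].
\end{equation}
For the heat kernel, $\theta(D)=e^{-D^2/4h}$. Fractional heat kernels also satisfy $(K)$ with $A<\infty$. The Green function of $I-h\Delta$ and, for $N\ge3$, the Newtonian kernel satisfy $(K)$ with $A=\infty$, in which case $\theta=0$.

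Let $E\subset\R^N$ be measurable with $0<|E|<\infty$, and put $u_E=K*\chi_E$. This function is positive, continuous, and tends to zero at infinity (Lemma \ref{lemK}). A measurable set $E'$ of positive measure is a \emph{successor} of $E$ if
$$\{u_E>\tau\}\subset E'\subset\{u_E\ge\tau\}\quad\text{for some }\tau>0.$$
Successors are bounded, and there is always one with $|E'|=|E|$. A \emph{volume-preserving orbit} is a sequence of sets of equal measure, each a successor of the previous one. For $K=G_h$ the level sets of $u_E$ are null by analyticity, and we recover \eqref{MBO}.

Define $R(E)$ by $|B_{R(E)}|=|E|$. We measure the deviation of $E$ from a ball centered at $p$ by
$$\dev(E,p)=\inf\{\ep\ge0\mid B_{R(E)-\ep}(p)\subset E\subset\overline B_{R(E)+\ep}(p)\},$$
where open balls of nonpositive radius are empty.

Section 2 contains the two principles on which the paper rests. We apply them to prove convergence in Section 3, find the exact rate in Section 4, and study the dependence on the time step in Section 5.

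\subsection{Main results on the long time behavior}

Our first result holds for all kernels.

\begin{mthm}\label{T1}
Assume $(K)$. Let $\{E_j\}$ be a volume-preserving orbit starting from any measurable set with $|E_0|=|B_R|$, $R>0$. Then there is $p\in\R^N$ such that
$$\limsup_{j\to\infty}\ \dev(E_j,p)^{1/j}\le q<1,$$
where $q=q(K,R)$ is given by \eqref{q}.
\end{mthm}

For the heat kernel we obtain a precise description. Here $I_\nu$ is the modified Bessel function of the first kind.

\begin{mthm}\label{T2}
Let $h>0$, and let $\{E_j\}$ be given by \eqref{MBO} with $|E_0|=|B_R|$. Let $p$ be the point in Theorem \ref{T1}.
\begin{enumerate}
\item[(i)] If $E_0\subset B_r(0)$ and $L=r+\sqrt{R^2+4rR}$, then
\begin{equation}\label{global}
\dev(E_j,p)\le4r\big(1-e^{-L^2/h}\big)^j\quad\text{for all }j\ge0.
\end{equation}
\item[(ii)] The rate in Theorem \ref{T1} is
$$q=\frac{I_{N/2+1}(R^2/2h)}{I_{N/2}(R^2/2h)}.$$
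For large $j$, the set $E_j$ is smooth and uniformly convex, with boundary $\{p+(R+F_j(\xi))\xi\mid\xi\in\Sph\}$, and
$$q^{-j}F_j\to Y\quad\text{in }C^\infty(\Sph),$$
where $Y$ is a spherical harmonic of degree two.
\item[(iii)] There are initial sets for which $Y\ne0$.
\end{enumerate}
\end{mthm}

The constants in \eqref{global} do not depend on the dimension. As $h\to0$ we have $q=1-(N+1)h/R^2+O(h^2)$, in agreement with the linearization of the continuous flow at a sphere.

The volume constraint is not what makes the sets round. The next theorem allows any rule for the thresholds and a different kernel at each step.

\begin{mthm}\label{T3}
For each $j$, let $E_{j+1}$ be any successor of $E_j$ for a kernel $K_j$ satisfying $(K)$, and let $\theta_j$ be the function \eqref{theta} of $K_j$. Suppose that $D=\diam\bigcup_jE_j<\infty$ and $\sum_j\theta_j(D)=\infty$. Then there is one point $p$ such that
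$$\dev(E_j,p)\le2\diam(E_0)\prod_{i<j}\big(1-\theta_i(D)\big)\to0.$$
\end{mthm}

The exponentially small term in \eqref{global} cannot be avoided.

\begin{mthm}\label{T4}
Let $|P|=r\ge11\rho>0$ and $0<h\le\rho^2$. Let $\{E_j\}$ be given by \eqref{MBO} with $E_0=B_\rho(P)\cup B_\rho(-P)$. Then for
$$0\le j\le\frac{\rho}{3r}\,e^{r(r-11\rho)/h},$$
each of the balls $\overline B_{3\rho}(\pm P)$ contains half of the volume of $E_j$.
\end{mthm}

For these sets $L/r\to1$ as $\rho/r\to0$. Letting $h\to0$, we see that $L^2/h$ in \eqref{global} cannot be replaced by $(1-\ep)L^2/h$ for any $\ep>0$.

Finally, let $0<s<1$ and let $p_s$ be the density with Fourier transform $e^{-|\zeta|^s}$. The kernels
\begin{equation}\label{frac}
K(x)=\ell^{-N}p_s(x/\ell),\qquad \ell=h^{1/(1+s)},
\end{equation}
were used in \cite{CS} to approximate motion by fractional mean curvature with time step $h$. For an explicit class of initial sets we get a rate independent of $h$.

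\begin{mthm}\label{T5}
Let $0<h\le1$, and let $\{E_j\}$ be a volume-preserving orbit for \eqref{frac}, with $E_0$ bounded and $|E_0|=|B_R|$. Let $0<\kappa<R/3$. Suppose that for every hyperplane at distance more than $\kappa$ from the origin, the part of $E_0$ beyond it is reflected into $E_0$. Then
$$\dev(E_j,p)\le4\kappa e^{-cjh}\quad\text{for all }j\ge0,$$
for some $p\in\R^N$ and a constant $c=c(N,s,R,\kappa)>0$.
\end{mthm}

All of these results concern the discrete dynamics. We make no claim about the continuous flows with general initial data.

\subsection{Ideas and main tools of the proofs}

Let $E$ be a bounded measurable set of positive measure, with barycenter $b(E)$. Fix $e\in\Sph$. For $\la\in\R$, write
$$\Sigma_\la=\{z\mid z\cdot e>\la\},\qquad d(z)=z\cdot e-\la,\qquad z^\la=z-2d(z)e.$$
In the half space $\Sigma_\la$, the set $E$ and its mirror image differ on
$$V_\la=\{z\in\Sigma_\la\mid z\in E,\ z^\la\notin E\}$$
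and on
$$X_\la=\{z\in\Sigma_\la\mid z\notin E,\ z^\la\in E\}.$$
For large $\la$ the set $V_\la$ is empty. We move the plane down to its limiting position
$$\La_E(e)=\inf\{\la\mid V_\mu=\emptyset\text{ for all }\mu>\la\}.$$
A change of variables gives
\begin{equation}\label{moment}
\int_{X_\la}d(z)\,dz-\int_{V_\la}d(z)\,dz=\int_E(\la-z\cdot e)\,dz=|E|\big(\la-b(E)\cdot e\big).
\end{equation}
Hence
\begin{equation}\label{between}
b(E)\cdot e\le\La_E(e)\le\sup_{x\in E}x\cdot e.
\end{equation}
For convex bodies, $\La_E$ is the folding function of \cite{BMS}. The gap between the planes coming from the two sides is
$$W_E(e)=\La_E(e)+\La_E(-e)\in[0,\diam E].$$
As in Pol\'a\v cik's work on parabolic equations \cite{P}, the task is to show that this gap closes along the evolution.

We do so by pushing the plane past its limiting position. The reflection inequality then fails, but the failure has a sharp bound.

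\begin{mthm}\label{T6} (Moment bound beyond the limiting plane)
For every $\la\in\R$,
$$\int_{V_\la}d(z)\,dz\le|E|\big(\La_E(e)-\la\big)_+.$$
\end{mthm}

The difference $u_E(x^\la)-u_E(x)$ is an integral over $X_\la$ minus an integral over $V_\la$, as in the integral form of the method of moving planes \cite{CLO}. The first is bounded below by the moment of $X_\la$, an estimate of the kind used in \cite{CFMN}. By \eqref{moment} and Theorem \ref{T6}, it dominates the second until the plane has covered a fixed fraction of its distance to the barycenter.

\begin{mthm}\label{T7} (Contraction principle)
Assume $(K)$. Let $E'$ be a successor of $E$, and let $D\ge\diam(E\cup E')$ and $\theta=\theta(D)$. Then for every $e\in\Sph$,
$$\La_{E'}(e)\le(1-\theta)\La_E(e)+\theta\,b(E)\cdot e.$$
In particular, $\La_{E'}\le\La_E$ and $W_{E'}\le(1-\theta)W_E$.
\end{mthm}

The barycenter cancels when the inequalities for $e$ and $-e$ are added, so we never need to follow its motion.

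\section{Proofs of the key principles}

In this section $E$ is bounded and measurable with $|E|>0$. We abbreviate $b=b(E)$ and $\La=\La_E(e)$, and repeat each statement before proving it.

\begin{theorem}\label{T6a} (Moment bound beyond the limiting plane)
For every $\la\in\R$,
$$\int_{V_\la}d(z)\,dz\le|E|(\La-\la)_+.$$
\end{theorem}

\begin{proof}
For $\la>\La$ the set $V_\la$ is empty, so let $\la\le\La$. Take a line parallel to $e$, with coordinate $t=z\cdot e$, on which the trace $F$ of $E$ is measurable and nonempty. Let $V$ be the trace of $V_\la$. By Fubini's theorem, it suffices to show
\begin{equation}\label{line}
\int_V(t-\la)\,dt\le(\La-\la)|F|.
\end{equation}

Put $l=(\sup F-\La)_+$ and $I=(\La-l,\La+l)$. Then $I\subset F$. Indeed, for $t\in I$ there is $t'\in F$ with $t'>t$ and $\mu=(t+t')/2>\La$. Since $V_\mu$ is empty, $t\in F$.

Apart from at most one point, $F\setminus I$ lies in $(-\infty,\La]$. Therefore
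\begin{equation}\label{line1}
\int_{V\setminus I}(t-\la)\,dt\le(\La-\la)|F\setminus I|.
\end{equation}
Next, let $J=I\cap(2\la-I)$. This set is symmetric about $\la$ and disjoint from $V$. Since $\la\le\La$, it contains every $t\in I$ with $t\le\la$. Hence
\begin{equation}\label{line2}
\int_{V\cap I}(t-\la)\,dt\le\int_{I\setminus J}(t-\la)\,dt=\int_I(t-\la)\,dt=(\La-\la)|I|.
\end{equation}
Adding \eqref{line1} and \eqref{line2} gives \eqref{line}.
\end{proof}

For $x,z\in\Sigma_\la$, set $\mathcal K(x,z)=K(x-z)-K(x-z^\la)$.

\begin{lemma}\label{lemgain}
Assume $(K)$. Let $x\in\Sigma_\la$ and $D\ge\sup_{z\in E}|x-z|$. Then
\begin{equation}\label{gain0}
u_E(x^\la)-u_E(x)\ge2a(D)\,d(x)\int_{X_\la}d(z)\,dz-\int_{V_\la}\mathcal K(x,z)\,dz.
\end{equation}
If $\la\ge\La$, then
\begin{equation}\label{gain}
\begin{aligned}
u_E(x^\la)-u_E(x)&\ge a(D)|E|\,|x-x^\la|\,(\la-b\cdot e)\\
&=\tfrac12a(D)|E|\big(|x-b|^2-|x^\la-b|^2\big).
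\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Splitting the convolution between the two half spaces, we find
$$u_E(x^\la)-u_E(x)=\int_{X_\la}\mathcal K(x,z)\,dz-\int_{V_\la}\mathcal K(x,z)\,dz.$$
Moreover,
\begin{equation}\label{kernel}
\mathcal K(x,z)=\int_{|x-z|}^{|x-z^\la|}-k'(r)\,dr,\qquad\int_{|x-z|}^{|x-z^\la|}r\,dr=2d(x)d(z).
\end{equation}
If $z\in X_\la$, then $z^\la\in E$ and $|x-z^\la|\le D$. Thus $\mathcal K(x,z)\ge2a(D)d(x)d(z)$, which proves \eqref{gain0}.

If $\la\ge\La$, then $V_\la$ is null by Theorem \ref{T6a}. Now \eqref{gain} follows from \eqref{moment} and $2d(x)=|x-x^\la|$.
\end{proof}

\begin{theorem}\label{T7a} (Contraction principle)
Assume $(K)$. Let $E'$ be a successor of $E$, and let $D\ge\diam(E\cup E')$ and $\theta=\theta(D)$. Then for every $e\in\Sph$,
\begin{equation}\label{contr}
\La_{E'}(e)\le(1-\theta)\La_E(e)+\theta\,b(E)\cdot e.
\end{equation}
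In particular, $\La_{E'}\le\La_E$ and $W_{E'}\le(1-\theta)W_E$.
\end{theorem}

\begin{proof}
By the definition of a successor,
\begin{equation}\label{succ}
x\in E',\quad u_E(y)>u_E(x)\quad\Longrightarrow\quad y\in E'.
\end{equation}
Let $\la_0$ be the right hand side of \eqref{contr}. By \eqref{between}, $b\cdot e\le\la_0\le\La$. Take $\la>\la_0$ and $x\in E'\cap\Sigma_\la$. In view of \eqref{succ}, we need only show that $u_E(x^\la)>u_E(x)$.

If $\la\ge\La$, this follows from \eqref{gain}. If $\la<\La$, then $\theta>0$, so $A$ is finite and \eqref{kernel} gives $\mathcal K(x,z)\le2Ad(x)d(z)$. Write $a=a(D)$. By \eqref{gain0}, \eqref{moment} and Theorem \ref{T6a},
\begin{align*}
u_E(x^\la)-u_E(x)&\ge2d(x)\Big[a|E|(\la-b\cdot e)-(A-a)\int_{V_\la}d(z)\,dz\Big]\\
&\ge2d(x)|E|\big[a(\la-b\cdot e)-(A-a)(\La-\la)\big]\\
&=2A\,d(x)|E|(\la-\la_0)>0.
\end{align*}
This proves \eqref{contr}. Adding the inequalities for $e$ and $-e$ gives the bound on $W_{E'}$.
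\end{proof}

When $A=\infty$, Theorem \ref{T7a} gives only monotonicity. The next lemma replaces it.

\begin{lemma}\label{lemsing}
Assume $(K)$. Given $L,m,\ep>0$, there is $\delta>0$ with the following property. If $E'$ is a successor of $E$, both sets lie in $\overline B_L(0)$, $|E|=m$ and $\La_E(e)-b(E)\cdot e\ge\ep$, then
$$\La_{E'}(e)\le\La_E(e)-\delta.$$
\end{lemma}

\begin{proof}
Let
$$\omega(t)=\sup\Big\{\int_F|\nabla K|\,dx\ \Big|\ F\subset\overline B_{4L}(0),\ |F|\le t\Big\}.$$
Since $\nabla K\in L^1_{loc}$, we have $\omega(t)\to0$ as $t\to0$.

Take $\delta<\ep/2$, $\La-\delta<\la\le\La$ and $x\in E'\cap\Sigma_\la$. Split $V_\la$ according to whether $d\le\sqrt\delta$ or not. By Theorem \ref{T6a},
$$|V_\la|\le t_\delta:=\big((2L)^{N-1}+m\big)\sqrt\delta.$$
As $|\la|\le L$, the segment from $x$ to $x^\la$ lies in $\overline B_{3L}(0)$. Therefore
$$\int_{V_\la}\mathcal K(x,z)\,dz=(K*\chi_{V_\la})(x)-(K*\chi_{V_\la})(x^\la)\le2d(x)\,\omega(t_\delta).$$
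Together with \eqref{gain0} and \eqref{moment}, this yields
$$u_E(x^\la)-u_E(x)\ge2d(x)\big[a(2L)m\ep/2-\omega(t_\delta)\big],$$
which is positive if $\delta$ is small. So $x^\la\in E'$ by \eqref{succ}. The planes with $\la>\La$ are covered by Theorem \ref{T7a}.
\end{proof}

We now convert bounds on $\La_E$ into information on the shape. Part (i) below is standard; see \cite{CG,FK,KwL}.

\begin{lemma}\label{lemgeo}
Suppose that $\La_E(e)\le p\cdot e+\kappa$ for all $e\in\Sph$, and let $R=R(E)$. Then
\begin{enumerate}
\item[(i)] $\dev(E,p)\le2\kappa$;
\item[(ii)] $E\subset\overline B_L(p)$ with $L=\kappa+\sqrt{R^2+4\kappa R}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume $p=0$. For $x\ne y$ we have $y=x^\la$ with
\begin{equation}\label{bisect}
e=\frac{x-y}{|x-y|},\qquad\la=\frac{|x|^2-|y|^2}{2|x-y|}.
\end{equation}
Hence
\begin{equation}\label{twopoint}
x\in E,\quad|x|^2-|y|^2>2\kappa|x-y|\quad\Longrightarrow\quad y\in E.
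\end{equation}

(i) The inequality in \eqref{twopoint} holds when $|y|<|x|-2\kappa$. Thus $B_{r-2\kappa}(0)\subset E\subset\overline B_r(0)$ for $r=\sup_{x\in E}|x|$. Comparing volumes gives $R\le r\le R+2\kappa$.

(ii) Let $x\in E$ with $|x|=\kappa+t$, $t>0$. If $\big|y-\kappa x/|x|\big|\le\rho$, then
$$|x|^2-|y|^2-2\kappa|x-y|\ge t^2-\rho^2-4\kappa\rho.$$
If $t^2>R^2+4\kappa R$, then by \eqref{twopoint} the set $E$ contains a ball of radius $\rho>R$, which is impossible.
\end{proof}

\begin{lemma}\label{lemcenter}
Let $E_j$ be bounded sets of positive measure with $\La_{E_{j+1}}\le\La_{E_j}$, and suppose that $w_j=\sup_eW_{E_j}(e)\to0$. Then $b(E_j)$ converges to a point $p$, and $\dev(E_j,p)\le2w_j$ for all $j$.
\end{lemma}

\begin{proof}
By \eqref{between}, for $i\ge j$ and all $e$,
$$-\La_{E_j}(-e)\le b(E_i)\cdot e\le\La_{E_j}(e).$$
Hence $|b(E_i)-b(E_j)|\le w_j$, and the barycenters converge to some $p$. Letting $i\to\infty$ in the left inequality gives $\La_{E_j}(e)\le p\cdot e+w_j$. Now apply Lemma \ref{lemgeo} (i).
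\end{proof}

\section{Asymptotic symmetry of the iterates}

We begin with arbitrary thresholds.

\begin{proof}[\bf Proof of Theorem \ref{T3}]
By Theorem \ref{T7a}, the functions $\La_{E_j}$ decrease with $j$, and
$$w_j\le\diam(E_0)\prod_{i<j}\big(1-\theta_i(D)\big).$$
The product tends to zero because $\sum\theta_i(D)=\infty$. Lemma \ref{lemcenter} completes the proof.
\end{proof}

Under the volume constraint, no bound on the diameters has to be assumed. The following statement contains the convergence in Theorem \ref{T1} and part (i) of Theorem \ref{T2}.

\begin{theorem}\label{Tconv}
Assume $(K)$, and let $\{E_j\}$ be a volume-preserving orbit with $|E_0|=|B_R|$. Then there is $p\in\R^N$ such that $\dev(E_j,p)\to0$. If $E_0\subset B_r(0)$ and $L=r+\sqrt{R^2+4rR}$, then
\begin{equation}\label{explicit}
\dev(E_j,p)\le4r\big(1-\theta(2L)\big)^j,\qquad j\ge0.
\end{equation}
\end{theorem}

\begin{proof}
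Since $E_1$ is bounded, after discarding the first term we may assume $E_0\subset B_r(0)$.

\emph{Step 1. The orbit stays bounded.} By \eqref{between} and Theorem \ref{T7a}, $\La_{E_j}\le\La_{E_0}\le r$. Lemma \ref{lemgeo} (ii) then gives $E_j\subset\overline B_L(0)$ for all $j$.

\emph{Step 2. The gap closes.} Theorem \ref{T7a} with $D=2L$ gives
\begin{equation}\label{wj}
w_j\le2r\big(1-\theta(2L)\big)^j.
\end{equation}
If $A<\infty$, this shows that $w_j\to0$.

If $A=\infty$, fix $\ep>0$ and take $\delta$ from Lemma \ref{lemsing}. Whenever $W_{E_j}(e)\ge2\ep$, that lemma applies to $e$ or to $-e$, and so $W_{E_{j+1}}(e)\le W_{E_j}(e)-\delta$. Since $W_{E_j}(e)$ is nonincreasing in $j$ and starts below $2r$, we get $w_j\le2\ep$ for $j>2r/\delta$. Again $w_j\to0$.

Both conclusions now follow from Lemma \ref{lemcenter} and \eqref{wj}.
\end{proof}

For $K=G_h$ we have $\theta(2L)=e^{-L^2/h}$, and \eqref{explicit} becomes \eqref{global}.

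\section{The exact rate of convergence}

In this section we finish the proofs of Theorems \ref{T1} and \ref{T2}. All sets have measure $|B_R|$, and $\|\cdot\|$ is the norm of $C(\Sph)$. Write $u_{B_R(0)}(x)=U(|x|)$, and define
$$Sf(\xi)=R^{N-1}\int_{\Sph}K(R\xi-R\eta)f(\eta)\,d\eta.$$
Let $\Pi_l$ be the orthogonal projection onto the spherical harmonics of degree $l$, and let $\mu_l$ be the eigenvalue of $S$ on them. By Lemma \ref{lemS} in the Appendix, $S$ is compact on $C(\Sph)$, $U'<0$ on $(0,\infty)$, $\mu_1=-U'(R)$, and
\begin{equation}\label{q}
q:=\max_{l\ge2}\frac{|\mu_l|}{\mu_1}<1.
\end{equation}
The operator
$$\mathcal M=\mu_1^{-1}S(I-\Pi_0-\Pi_1)$$
is compact, so its nonzero spectrum consists of eigenvalues. Its spectral radius is therefore $q$.

We say that $E$ is \emph{the graph of $f$ about $c$} if
$$\{c+r\xi\mid0\le r<R+f(\xi)\}\subset E\subset\{c+r\xi\mid0\le r\le R+f(\xi)\}.$$
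The argument has three steps.

\subsection{Step 1: The iterates become graphs.}

\begin{lemma}\label{lemgraph}
There are $\ep_0,C>0$ such that if $\dev(E,0)\le\ep_0$, then every successor $E'$ of the same measure is the graph of a function $g^c\in C^1(\Sph)$ about each point $c$ with $|c|\le\ep_0$. Moreover,
$$\|g^c-g^0\|\le C|c|,$$
and $\|g^0\|\to0$ as $\dev(E,0)\to0$.
\end{lemma}

\begin{proof}
As $\dev(E,0)\to0$, Lemma \ref{lemK} shows that $u_E\to U$ uniformly on $\R^N$ and in $C^1(\overline B_{3R})$. Let $\tau$ be the threshold of $E'$. Then
\begin{equation}\label{tau}
|\tau-U(R)|\le\sup_{\R^N}|u_E-U|.
\end{equation}
Otherwise $E'$ would contain a ball of radius larger than $R$, or lie in one of radius smaller than $R$. Since $U$ is strictly decreasing, it follows that $\dev(E',0)\to0$.

For small $\ep_0$, the function $r\mapsto u_E(c+r\xi)$ has derivative at most $-c_1<0$ on $[R/2,2R]$. It is at least $\tau$ at the left end point and at most $\tau$ at the right one. Its unique $\tau$-point is $R+g^c(\xi)$. The implicit function theorem gives $g^c\in C^1$, and
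$$c_1|g^c(\xi)-g^0(\xi)|\le|c|\sup_{B_{3R}}|\nabla u_E|.\qedhere$$
\end{proof}

\subsection{Step 2: Linearization about the barycenter.}

\begin{lemma}\label{lemlin}
Let $E$ be the graph of a small function $f\in C(\Sph)$ about $b(E)$. Then every successor $E'$ of the same measure is the graph of a function $\tilde f$ about $b(E')$, and
\begin{equation}\label{lin}
\|\tilde f-\mathcal Mf\|+|b(E')-b(E)|=o(\|f\|)\quad\text{as }\|f\|\to0.
\end{equation}
If $K\in C^\infty(\R^N)$, the right hand side is $O(\|f\|^2)$.
\end{lemma}

\begin{proof}
If a set $F$ of measure $|B_R|$ is the graph of a small function $\phi$ about $0$, polar coordinates give
\begin{equation}\label{polar}
\Pi_0\phi=O(\|\phi\|^2),\qquad|B_R|\,b(F)=R^N\int_{\Sph}\phi(\xi)\xi\,d\xi+O(\|\phi\|^2).
\end{equation}
Assume $b(E)=0$. Then $\Pi_0f$ and $\Pi_1f$ are $O(\|f\|^2)$, so
$$Sf=\mu_1\mathcal Mf+O(\|f\|^2).$$

Let $g=g^0$ be given by Lemma \ref{lemgraph}, and put $\ep=\|f\|+\|g\|$. Then $\ep\to0$ as $\|f\|\to0$. For $|r-R|\le\ep$,
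\begin{align*}
u_E(r\xi)-U(r)&=\int_{\Sph}\int_R^{R+f(\eta)}K(r\xi-t\eta)t^{N-1}dt\,d\eta\\
&=Sf(\xi)+O\big(\sigma(\ep)\|f\|\big),
\end{align*}
where
$$\sigma(\ep)=\int_{\Sph}\sup_{|r-R|,\,|t-R|\le\ep}\big|K(r\xi-t\eta)t^{N-1}-K(R\xi-R\eta)R^{N-1}\big|\,d\eta$$
does not depend on $\xi$. For $\ep\le R/2$ we have $|r\xi-t\eta|\ge R|\xi-\eta|/2$, and $k(R|\xi-\eta|/2)$ is integrable in $\eta$ by Lemma \ref{lemK}. By dominated convergence, $\sigma(\ep)\to0$.

Taking $r=R+g(\xi)$ and using $U'(R)=-\mu_1$, we obtain
$$\tau=U(R)-\mu_1g+\mu_1\mathcal Mf+o(\ep).$$
Averaging over the sphere and using \eqref{polar} shows that $\tau-U(R)=o(\ep)$. Thus $g=\mathcal Mf+o(\ep)$. This implies $\ep\le C\|f\|$, and hence
$$g=\mathcal Mf+o(\|f\|).$$
Since $\Pi_1\mathcal M=0$, \eqref{polar} gives $b(E')=o(\|f\|)$. By Lemma \ref{lemgraph}, $\|\tilde f-g\|\le C|b(E')|$, and \eqref{lin} follows.

If $K$ is smooth, then $\sigma(\ep)=O(\ep)$ and $U\in C^2$, so all the errors above are quadratic.
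\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
By Theorem \ref{Tconv} and Lemma \ref{lemgraph}, for large $j$ the set $E_j$ is the graph of a function $f_j$ about $b_j=b(E_j)$, with $\|f_j\|\to0$ and $b_j\to p$.

Fix $q<q_1<q_2<1$. The norm $\|f\|_*=\sup_{i\ge0}q_1^{-i}\|\mathcal M^if\|$ is equivalent to $\|\cdot\|$, and $\|\mathcal Mf\|_*\le q_1\|f\|_*$. By Lemma \ref{lemlin},
\begin{equation}\label{decay}
\|f_{j+1}\|_*\le q_2\|f_j\|_*\quad\text{whenever }\|f_j\|_*\text{ is small enough}.
\end{equation}
Hence $\|f_j\|=O(q_2^j)$. Summing \eqref{lin} gives $|b_j-p|=O(q_2^j)$. Since $\dev(E_j,p)\le\|f_j\|+|b_j-p|$ and $q_2\in(q,1)$ is arbitrary, the theorem is proved.
\end{proof}

\subsection{Step 3: The leading term for the heat kernel.}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
Part (i) was proved in Section 3.

(ii) By Lemma \ref{lemS}, the eigenvalues $\mu_l$ are positive and strictly decreasing, and $q=\mu_2/\mu_1$ is the stated ratio of Bessel functions. The operator $\mathcal M-q\Pi_2$ has spectral radius $\mu_3/\mu_1<q$. Thus
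\begin{equation}\label{power}
q^{-i}\mathcal M^i\to\Pi_2\quad\text{in operator norm}.
\end{equation}
Write $f_{j+1}=\mathcal Mf_j+r_j$ for $j\ge J$, with $J$ large. By Lemma \ref{lemlin} and \eqref{decay} with $q_2=q^{3/4}$,
$$\|r_j\|+|b_{j+1}-b_j|\le Cq^{3j/2}.$$
We have
$$f_j=\mathcal M^{j-J}f_J+\sum_{i=J}^{j-1}\mathcal M^{j-1-i}r_i.$$
By \eqref{power} and dominated convergence,
\begin{equation}\label{Y}
q^{-j}f_j\to Y:=\Pi_2\Big(q^{-J}f_J+\sum_{i\ge J}q^{-1-i}r_i\Big)\quad\text{uniformly}.
\end{equation}
Lemma \ref{lemgraph} gives $\|F_j-f_j\|\le C|b_j-p|\le Cq^{3j/2}$. Hence $q^{-j}F_j\to Y$ uniformly.

To estimate derivatives, take $p=0$ and set
$$v_j(x)=u_{E_j}(x)-U(|x|)-\big(\tau_j-U(R)\big).$$
All derivatives of $G_h$ are bounded, and $|E_j\triangle B_R|\le Cq^j$. Together with \eqref{tau}, this gives $\|v_j\|_{C^m(\R^N)}\le C_mq^j$ for every $m$. The function $F=F_{j+1}$ solves
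$$U\big(R+F(\xi)\big)-U(R)+v_j\big((R+F(\xi))\xi\big)=0,$$
so it is smooth. When we differentiate this equation $m$ times, the derivative of order $m$ of $F$ has a coefficient close to $-\mu_1$. Every other term contains a derivative of $v_j$, or a derivative of $F$ of order between $1$ and $m-1$. By induction, $\|F_{j+1}\|_{C^m}\le C_mq^j$.

Thus $q^{-j}F_j$ is bounded in every $C^m$, and it converges to $Y$ in $C^\infty$. In particular $F_j\to0$ in $C^2$, so $E_j$ is uniformly convex for large $j$.

(iii) Let $Y_0\ne0$ be a spherical harmonic of degree two. Let $E_0$ be the graph of $\ep Y_0+c_\ep$ about $0$, where the constant $c_\ep=O(\ep^2)$ fixes the volume. Since $Y_0$ is even, $b(E_0)=0$. For small $\ep$, \eqref{decay} holds from $j=0$ on, and $\|r_i\|\le C\ep^2q^{3i/2}$. Then \eqref{Y} with $J=0$ gives $Y=\ep Y_0+O(\ep^2)\ne0$.
\end{proof}

\section{Dependence on the time step}

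\subsection{Slow merging for the heat kernel.}

We apply the moving planes to each of the two pieces separately, as is done for flat flows in \cite{KwL}. Here the pieces interact, and the planes must retreat slightly at each step.

\begin{proof}[\bf Proof of Theorem \ref{T4}]
Write $G_h(x)=k(|x|)$, so that $a(t)=k(t)/2h$. Put $m=|B_\rho|$ and
$$\eta=3r\,\frac{k(2r-11\rho)}{k(11\rho)}=3r\,e^{-r(r-11\rho)/h}.$$
We show by induction that, as long as $j\eta\le\rho$, we have $E_j=Z_j\cup(-Z_j)$ with
\begin{equation}\label{ind}
|Z_j|=m,\qquad\La_{Z_j}(e)\le P\cdot e+j\eta\quad\text{for all }e.
\end{equation}
By Lemma \ref{lemgeo} (i), this implies $Z_j\subset\overline B_{3\rho}(P)$, which is the assertion. The case $j=0$ is clear. Assume \eqref{ind} for some $j$ with $j\eta\le\rho$.

On the two balls $\overline B_\rho(\pm P)$ we have $u_{E_j}\ge mk(4\rho)$. Their total measure is $|E_j|$, so $\tau_j\ge mk(4\rho)$ by continuity. Outside the balls $B_{8\rho}(\pm P)$,
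$$u_{E_j}\le2mk(5\rho)<mk(4\rho),$$
because $h\le\rho^2$. Since $u_{E_j}$ is even, $E_{j+1}=Z_{j+1}\cup(-Z_{j+1})$, where $Z_{j+1}=E_{j+1}\cap B_{8\rho}(P)$ has measure $m$.

Let $\la>P\cdot e+(j+1)\eta$ and $x\in Z_{j+1}\cap\Sigma_\la$. Then $x^\la\in B_{8\rho}(P)$. By \eqref{between} and \eqref{ind}, $\la-b(Z_j)\cdot e>\eta$. So \eqref{gain} with $D=11\rho$ gives
$$u_{Z_j}(x^\la)-u_{Z_j}(x)>\frac{k(11\rho)}{2h}\,m\eta\,|x-x^\la|.$$
The distances between points of $B_{8\rho}(P)$ and of $-Z_j$ lie in $[2r-11\rho,3r]$. Hence on $B_{8\rho}(P)$,
$$|\nabla u_{-Z_j}|\le\frac{3r\,k(2r-11\rho)}{2h}\,m=\frac{k(11\rho)}{2h}\,m\eta.$$
It follows that $u_{E_j}(x^\la)>u_{E_j}(x)$, and so $x^\la\in Z_{j+1}$. This is \eqref{ind} for $j+1$.
\end{proof}

\subsection{A uniform rate for kernels with heavy tails.}

When the limiting planes pass well inside the set, the factor $\theta$ can be improved by comparing with planes in nearby directions.

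\begin{lemma}\label{lemtilt}
Assume $(K)$ and $M:=\int_{\R^N}|\nabla K|\,dx<\infty$. Let $E$ be bounded, with $|E|=|B_R|$ and $\La_E\le\kappa$, where $R-3\kappa\ge\varrho>0$. Put
$$\gamma=\frac{a(4R)|E|\varrho}{2M},\qquad\vartheta=\min\Big\{\frac{\gamma}{1+\gamma},\ \frac{\varrho^2}{8R^2}\Big\}.$$
Then every successor $E'$ of the same measure satisfies
$$\La_{E'}(e)\le(1-\vartheta)\kappa+\vartheta\,b(E)\cdot e\quad\text{for all }e\in\Sph.$$
\end{lemma}

\begin{proof}
Let $b=b(E)$. Then $|b|\le\kappa$ by \eqref{between}. By Theorem \ref{T7a}, $\La_{E'}\le\kappa$. By Lemma \ref{lemgeo} (i), both $E$ and $E'$ lie between $B_{R-2\kappa}(0)$ and $\overline B_{R+2\kappa}(0)$.

Take $x\in E'$ and $y\notin E'$, and define $e$ and $\la$ by \eqref{bisect}. Then $\la\le\kappa$ and $|y|\ge\kappa+\varrho$. It suffices to prove that
\begin{equation}\label{goal}
\kappa-\la\ge\vartheta(\kappa-b\cdot e).
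\end{equation}
This is clear if $\la\le-\kappa$. Otherwise $|y|\le|x|+2\kappa$, and so $|x-y|\le4R$. Set
$$t=\frac{2(\kappa-\la)|x-y|}{\varrho}.$$
If $t>\varrho$, then $\kappa-\la>\varrho^2/8R\ge\vartheta R$, and \eqref{goal} holds because $\kappa-b\cdot e\le2\kappa<R$.

If $t\le\varrho$, move $y$ toward the origin to the point $\tilde y=y-ty/|y|$. Then
$$|x|^2-|\tilde y|^2-2\kappa|x-\tilde y|\ge-2(\kappa-\la)|x-y|+t\big(2|y|-2\kappa-t\big)\ge0.$$
Thus either $\tilde y=x$, or $\tilde y$ is the reflection of $x$ in a plane to which \eqref{gain} applies. Also $|\tilde y-b|\le|y-b|$, since $|\tilde y|\ge\kappa\ge|b|$. In both cases
$$u_E(\tilde y)-u_E(x)\ge\tfrac12a(4R)|E|\big(|x-b|^2-|y-b|^2\big)=a(4R)|E|\,|x-y|(\la-b\cdot e).$$
On the other hand, $u_E(y)\le u_E(x)$ and $|\nabla u_E|\le M$, so the left hand side is at most $Mt$. This gives $\gamma(\la-b\cdot e)\le\kappa-\la$, that is,
$$\kappa-\la\ge\frac{\gamma}{1+\gamma}(\kappa-b\cdot e).$$
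Hence \eqref{goal} holds.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T5}]
Let $p_s^{(N)}(r)$ be the profile of $p_s$ in dimension $N$. Writing $p_s$ as a mixture of Gaussians shows that
$$-\frac{d}{dr}p_s^{(N)}(r)=2\pi r\,p_s^{(N+2)}(r).$$
The function $p_s^{(N+2)}(r)$ is bounded above and below by positive multiples of $(1+r)^{-N-2-s}$; see \cite{BlG}. So the kernel \eqref{frac} satisfies $(K)$, and for $\ell\le1$,
$$a(4R)\ge c_1\ell^s,\qquad M\le C_1\ell^{-1},$$
with constants depending only on $N$, $s$ and $R$. Taking $\varrho=R-3\kappa$ in Lemma \ref{lemtilt}, we get $\vartheta\ge c\,\ell^{1+s}=ch$.

By hypothesis, $\La_{E_0}\le\kappa$. Apply Lemma \ref{lemtilt} repeatedly with the same $\varrho$, translating the origin after each step. This gives points $p_j$ such that
$$\La_{E_j}(e)\le p_j\cdot e+(1-\vartheta)^j\kappa\quad\text{for all }e.$$
Hence $w_j\le2\kappa e^{-cjh}$, and Lemma \ref{lemcenter} completes the proof.
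\end{proof}

\section{Appendix}

\begin{lemma}\label{lemK}
Assume $(K)$. Then $\int_0^1k(r)r^{N-2}dr<\infty$, $r^{N-1}k(r)\to0$ as $r\to0$, and $K\in W^{1,1}_{loc}(\R^N)$. If $0<|E|<\infty$, then $u_E$ is positive, continuous, and tends to zero at infinity. If $E$ is bounded, then $u_E\in C^1(\R^N)$. For sets $F$ in a fixed ball, $K*\chi_F\to0$ uniformly and in $C^1_{loc}$ as $|F|\to0$.
\end{lemma}

\begin{proof}
The function $k$ is positive and decreasing. By Fubini's theorem,
$$\int_0^1\big(k(r)-k(1)\big)r^{N-2}dr=\frac1{N-1}\int_0^1|k'(r)|r^{N-1}dr<\infty.$$
Consequently,
$$r^{N-1}k(r)\le(N-1)\int_0^rk(t)t^{N-2}dt\to0.$$
Integration by parts outside a small ball now shows that the pointwise gradient of $K$ is its weak gradient.

Write $K=(K-\ep)_++\min\{K,\ep\}$. The first term is integrable. Its convolution with $\chi_E$ is integrable and uniformly continuous, and therefore tends to zero at infinity. The second term contributes at most $\ep|E|$. This proves the claim for sets of finite measure.

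The remaining claims follow from $\nabla(K*\chi_F)=\nabla K*\chi_F$, the local integrability of $\nabla K$, and the bound $K*\chi_F\le\int_{B_{R(F)}(0)}K\,dx$.
\end{proof}

\begin{lemma}\label{lemS}
Assume $(K)$. Then $S$ is compact on $C(\Sph)$, $U'<0$ on $(0,\infty)$, $\mu_1=-U'(R)$, $\mu_l\to0$, and $|\mu_l|<\mu_1$ for $l\ge2$. If $K=G_h$, then
$$\mu_l=C(N,R,h)\,I_{l+N/2-1}(R^2/2h)$$
with $C(N,R,h)>0$, and these numbers are positive and strictly decreasing in $l$.
\end{lemma}

\begin{proof}
By Lemma \ref{lemK}, the kernel of $S$ is integrable on the sphere. So $S$ is a norm limit of operators with continuous kernels. Hence it is compact, and $\mu_l\to0$.

The divergence theorem gives
$$U'(r)\xi=-R^{N-1}\int_{\Sph}K(r\xi-R\eta)\,\eta\,d\eta$$
for $r\ne R$, and dominated convergence extends this to $r=R$. Multiplying by $\xi$ and pairing $\eta$ with $-\eta$ shows that $U'(r)<0$. At $r=R$, the formula says that $\mu_1=-U'(R)$.

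Let $P_{l,N}$ be the Legendre polynomial of degree $l$ in dimension $N$, with $P_{l,N}(1)=1$, and let $g(t)=k(R\sqrt{2-2t})$. By the Funk--Hecke formula \cite{Gr},
\begin{equation}\label{FH}
\mu_l=c\int_{-1}^1g(t)P_{l,N}(t)(1-t^2)^{\frac{N-3}2}dt,\qquad c=|\mathbb S^{N-2}|R^{N-1}.
\end{equation}
For $l\ge1$, the Rodrigues formula gives
$$\Big[(1-t^2)^{\frac{N-1}2}P_{l-1,N+2}(t)\Big]'=-(N-1)(1-t^2)^{\frac{N-3}2}P_{l,N}(t).$$
We integrate by parts in \eqref{FH}. The boundary terms vanish by Lemma \ref{lemK}, so
$$\mu_l=\frac c{N-1}\int_{-1}^1g'(t)P_{l-1,N+2}(t)(1-t^2)^{\frac{N-1}2}dt.$$
Here $g'>0$ and $P_{0,N+2}=1$, while $|P_{l-1,N+2}|<1$ almost everywhere for $l\ge2$. Hence $|\mu_l|<\mu_1$.

For the heat kernel, $g$ is a positive multiple of $e^{\beta t}$ with $\beta=R^2/2h$. Gegenbauer's integral
$$\int_{-1}^1e^{\beta t}P_{l,N}(t)(1-t^2)^{\frac{N-3}2}dt=\sqrt\pi\,\Gamma\Big(\frac{N-1}2\Big)\Big(\frac2\beta\Big)^{\frac N2-1}I_{l+\frac N2-1}(\beta)$$
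gives the formula for $\mu_l$. Finally, $I_\nu(\beta)$ is positive and strictly decreasing in $\nu\ge0$; see \cite[\S10.37]{DLMF}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} A. D. Alexandrov, A characteristic property of spheres, Ann. Mat. Pura Appl. 58 (1962), 303--315.

\bibitem{BG} G. Barles and C. Georgelin, A simple proof of convergence for an approximation scheme for computing motions by mean curvature, SIAM J. Numer. Anal. 32 (1995), 484--500.

\bibitem{BlG} R. M. Blumenthal and R. K. Getoor, Some theorems on stable processes, Trans. Amer. Math. Soc. 95 (1960), 263--273.

\bibitem{BMS} L. Brasco, R. Magnanini and P. Salani, The location of the hot spot in a grounded convex conductor, Indiana Univ. Math. J. 60 (2011).

\bibitem{BF} D. Bucur and I. Fragal\`a, Alexandrov theorem for general nonlocal curvatures: the geometric impact of the kernel, arXiv:2202.03180.

\bibitem{CFSW} X. Cabr\'e, M. M. Fall, J. Sol\`a-Morales and T. Weth, Curves and surfaces with constant nonlocal mean curvature: meeting Alexandrov and Delaunay, J. Reine Angew. Math. 745 (2018), 253--280.

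\bibitem{CS} L. A. Caffarelli and P. E. Souganidis, Convergence of nonlocal threshold dynamics approximations to front propagation, Arch. Ration. Mech. Anal. 195 (2010), 1--23.

\bibitem{CMP} A. Chambolle, I. Mazari-Fouquer and Y. Privat, Stability of optimal shapes and convergence of thresholding algorithms in linear and spectral optimal control problems, Math. Ann. (2025).

\bibitem{CLO} W. Chen, C. Li and B. Ou, Classification of solutions for an integral equation, Comm. Pure Appl. Math. 59 (2006), 330--343.

\bibitem{CG} B. Chow and R. Gulliver, Aleksandrov reflection and geometric evolution of hypersurfaces, Comm. Anal. Geom. 9 (2001), 261--280.

\bibitem{CFMN} G. Ciraolo, A. Figalli, F. Maggi and M. Novaga, Rigidity and sharp stability estimates for hypersurfaces with constant and almost-constant nonlocal mean curvature, J. Reine Angew. Math. 741 (2018), 275--294.

\bibitem{Th} Convergence of the thresholding scheme for energy minimisation, preprint, arXiv:2612.21713.

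\bibitem{DKK} D. De Gennaro, A. Kubin and A. Kubin, Asymptotic of the discrete volume-preserving fractional mean curvature flow via a nonlocal quantitative Alexandrov theorem, arXiv:2204.07450.

\bibitem{EO} S. Esedo\=glu and F. Otto, Threshold dynamics for networks with arbitrary surface tensions, Comm. Pure Appl. Math. 68 (2015), 808--864.

\bibitem{E} L. C. Evans, Convergence of an algorithm for mean curvature motion, Indiana Univ. Math. J. 42 (1993), 533--557.

\bibitem{FK} W. M. Feldman and I. C. Kim, Dynamic stability of equilibrium capillary drops, Arch. Ration. Mech. Anal. 211 (2014), 819--878.

\bibitem{G} M. Gage, On an area-preserving evolution equation for plane curves, Contemp. Math. 51 (1986), 51--62.

\bibitem{Gr} H. Groemer, Geometric Applications of Fourier Series and Spherical Harmonics, Cambridge University Press, 1996.

\bibitem{H} G. Huisken, The volume preserving mean curvature flow, J. Reine Angew. Math. 382 (1987), 35--48.

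\bibitem{JMPS} V. Julin, M. Morini, M. Ponsiglione and E. Spadaro, The asymptotics of the area-preserving mean curvature and the Mullins--Sekerka flow in two dimensions, Math. Ann. 387 (2023).

\bibitem{JN} V. Julin and J. Niinikoski, Quantitative Alexandrov theorem and asymptotic behavior of the volume preserving mean curvature flow, Anal. PDE 16 (2023).

\bibitem{KMO} C.-Y. Kao, S. A. Mohammadi and B. Osting, Linear convergence of a rearrangement method for the one-dimensional Poisson equation, J. Sci. Comput. 86 (2021).

\bibitem{KK} I. Kim and D. Kwon, Volume preserving mean curvature flow for star-shaped sets, Calc. Var. Partial Differential Equations 59 (2020).

\bibitem{KL} F. Kr\"amer and T. Laux, An efficient volume-preserving MBO scheme for data clustering and classification, arXiv:2412.17694.

\bibitem{KwL} D. Kwon and H. Liu, Symmetry, separation, and stability for the volume-preserving mean curvature flow, arXiv:2612.25398.

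\bibitem{LS} T. Laux and D. Swartz, Convergence of thresholding schemes incorporating bulk effects, Interfaces Free Bound. 19 (2017), 273--304.

\bibitem{MBO} B. Merriman, J. K. Bence and S. J. Osher, Motion of multiple junctions: a level set approach, J. Comput. Phys. 112 (1994), 334--363.

\bibitem{MPS} M. Morini, M. Ponsiglione and E. Spadaro, Long time behavior of discrete volume preserving mean curvature flows, J. Reine Angew. Math. 784 (2022), 27--51.

\bibitem{DLMF} F. W. J. Olver et al. (eds.), NIST Handbook of Mathematical Functions, Cambridge University Press, 2010.

\bibitem{P} P. Pol\'a\v cik, Symmetry properties of positive solutions of parabolic equations on $\R^N$: I. Asymptotic symmetry for the Cauchy problem, Comm. Partial Differential Equations 30 (2005), 1567--1593.

\bibitem{RW} S. J. Ruuth and B. T. R. Wetton, A simple scheme for volume-preserving motion by mean curvature, J. Sci. Comput. 19 (2003), 373--384.

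\end{thebibliography}

\end{document}
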